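# AN ENDOMORPHISM OF A THREE-GENERATOR SUBGROUP OF A PRODUCT OF FINITE GROUPS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wise answered a question of Hirshon by constructing a finitely generated residually finite group $G$ with an endomorphism $\Phi$ that is injective on none of the subgroups $\Phi^n(G)$. We give a short, elementary proof of his theorem. Our group lies in a product of finite groups, and $\Phi$ cubes an element of order $3^n$ for every $n$.

2020 *Mathematics Subject Classification.* 20E26, 20E22.

## 1. INTRODUCTION

Mal'cev proved that finitely generated residually finite groups are Hopfian. Hirshon [Hi] extended this to endomorphisms that need not be surjective:

**Theorem 1** (Hirshon). *If $\phi$ is an endomorphism of a finitely generated residually finite group $G$, and $\phi(G)$ has finite index in $G$, then $\phi$ is injective on $\phi^n(G)$ for some $n$.*

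He also raised the following question.

**Problem 1.** *Does theorem 1 remain true without the hypothesis on the index?*

The answer is yes for linear groups [W2], but Wise [W1] showed that in general it is no. His example, the only earlier one that we know, is the double of a free group along an infinitely generated subgroup. Most of his argument goes into proving residual finiteness. It uses normal forms in amalgams, the residual finiteness of amalgams of finite groups, M. Hall's separability theorem, and a comparison of covering spaces.

In section 2 we prove Wise's theorem with a group that is residually finite by construction. The proof comes down to computing one commutator in a dihedral group, and it quotes no results. Two remarks after the proof show that the example can be made two-generator, or torsion-free.

The kind of group we use is not new. It is a variant of the diagonal products of wreath products with dihedral lamps, which were introduced by Brieussel and developed by Brieussel and Zheng in the study of random walks (see [BZ], and compare [JK]). The device of isolating finitely many factors of a product by a commutator with a shifted generator goes back to B. H. Neumann [N]. Raising one generator to a power while fixing the conjugating letter is an idea from [W1]. Our contribution is to observe that together they settle problem 1 in a few lines.

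## 2. THE EXAMPLE

We write $x^y=yxy^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$. For $m\ge 1$, let
$$D_m=\langle r,s \mid r^m=s^2=1,\ srs^{-1}=r^{-1}\rangle$$
be the dihedral group of order $2m$, and let
$$W_m=(D_m)^m\rtimes\langle\tau\rangle$$
be its wreath product with a cyclic group $\langle\tau\rangle$ of order $m$. Thus the positions in $(D_m)^m$ are numbered $0,\dots,m-1$, and conjugation by $\tau$ moves the entry in position $i$ to position $i+1 \bmod m$.

Let $a,b,t$ be the elements of $P=\prod_{m\ge1}W_m$ whose components in each $W_m$ are
$$a_m=(r,1,\dots,1),\qquad b_m=(s,1,\dots,1),\qquad t_m=\tau .$$
Our group is $G=\langle a,b,t\rangle$. The first lemma provides the endomorphism.

**Lemma 1.** *The endomorphisms $r\mapsto r^3$, $s\mapsto s$ of the groups $D_m$ induce an endomorphism $\Phi$ of $G$.*

*Proof.* The assignment respects the relations of $D_m$, so it does define an endomorphism of $D_m$. Applying it in every position commutes with the cyclic shift, and so gives an endomorphism of $W_m$ that fixes $\tau$. The product of these maps is an endomorphism of $P$. It sends $a,b,t$ to $a^3,b,t$, and hence maps $G$ into $G$. ☐

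The second lemma provides elements that $\Phi$ is slow to kill.

**Lemma 2.** *For each odd $k\geq 1$, the element $c_k=[a,b^{t^k}]$ has order $k$, and $\Phi(c_k)=c_k^3$.*

*Proof.* The component of $b^{t^k}$ in $W_m$ has $s$ in position $k \bmod m$, and $1$ elsewhere. If $m\nmid k$, this position is not $0$, so the component commutes with $a_m$. If $m\mid k$, the component is $b_m$. Since $[r,s]=r^2$, we obtain
$$(c_k)_m=\begin{cases}(r^2,1,\dots,1)&\text{if } m\mid k,\\ 1&\text{otherwise.}\end{cases}$$
Each divisor $m$ of $k$ is odd, so $r^2$ has order $m$ in $D_m$. The order of $c_k$ is therefore the least common multiple of the divisors of $k$, which is $k$. Every entry of $c_k$ is a power of $r$, so $\Phi$ cubes $c_k$. ☐

**Theorem 2** (Wise). *There is a finitely generated residually finite group $G$ with an endomorphism $\Phi$ whose restriction to $\Phi^n(G)$ fails to be injective for every $n\geq 0$.*

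*Proof.* The group $G$ above has three generators, and it is residually finite because it is a subgroup of a product of finite groups. Let $\Phi$ be as in lemma 1. Given $n$, put $c=c_{3^{n+1}}$. By lemma 2, the element $\Phi^n(c)=c^{3^n}$ of $\Phi^n(G)$ is nontrivial, while its image under $\Phi$ is $c^{3^{n+1}}=1$. ☐

This completes the proof. The following remarks give additional properties that the theorem does not require.

**Remark 1** (Two generators, derived length three). Let $u=ab^t$. Since $c_1=1$, the element $a$ commutes with the involution $b^t$. Hence $u^2=a^2$ and $\Phi(u)=u^3$, so $H=\langle u,t\rangle$ is $\Phi$-invariant. The conjugates of $a$ commute with one another, since all their entries are powers of $r$. Therefore $H$ contains
$$[u^2,u^{t^{k-1}}]=[a^2,\,a^{t^{k-1}}b^{t^k}]=[a^2,b^{t^k}]=c_k^2 .$$
For odd $k$ it follows that $c_k\in H$, so the proof of theorem 2 also applies to $H$.

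Like every $W_m$, the groups $G$ and $H$ are solvable of derived length at most three. No metabelian example exists. Indeed, finitely generated metabelian groups satisfy the ascending chain condition on normal subgroups [Ha], and if $\ker\Phi^n=\ker\Phi^{n+1}$ then $\Phi$ is injective on the image of $\Phi^n$.

**Remark 2** (A torsion-free example). Wise's group is torsion-free, and a change of the groups $D_m$ recovers this property. Let $R_m=\mathbb Z[x]/(x^m)$, and replace $D_m$ by $A_m=R_m\rtimes\langle s\rangle$, where $s$ has infinite order and acts as multiplication by the unit $1+x$. Let $r$ be the element $1$ of the ring $R_m$, and define $W_m$, $a$, $b$, $t$, $G$ and $c_k$ as before.

Each $W_m$ is now polycyclic, and polycyclic groups are residually finite [R, 5.4.17]. So $G$ is residually finite. The image of $G$ in the product of the cyclic groups $\langle\tau\rangle$ is infinite cyclic, and the kernel lies in a product of copies of the torsion-free groups $A_m$. So $G$ is torsion-free.

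Multiplying $R_m$ by $x$ and fixing $s$ defines an endomorphism of $A_m$, which sends $r$ to $x=[s,r]$. As in lemma 1, we get an endomorphism $\Phi$ of $G$ that sends $a,b,t$ to $[b,a],b,t$. As in lemma 2, the component of $c_k$ in $W_m$ is trivial unless $m\mid k$, in which case it has $[r,s]=-x$ in position $0$ and is trivial elsewhere. Since $\Phi^n$ sends this entry to $-x^{n+1}$, we have $\Phi^n(c_k)=1$ exactly when $k\le n+1$. Thus $\Phi^n(c_{n+2})$ is a nontrivial element of $\ker\Phi$.
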